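\documentclass[10pt,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\DAM}{DAM}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
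\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Brauer group of the derived category of permutation modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a finite group $G$ and an algebraically closed field $k$ of characteristic $p>0$. We classify, up to Morita equivalence, the Azumaya algebras in the derived category of permutation $kG$-modules studied by Balmer and Gallauer. Each one is equivalent to an ordinary matrix algebra on which $G$ acts, so the Brauer group is controlled by the Dade group of a Sylow $p$-subgroup. For odd $p$ the Brauer group is $H^2(G,k^\times)$. For $p=2$ there is one more factor, an elementary abelian $2$-group coming from the exotic endotrivial modules of quaternion groups. As an application, the Brauer group of Artin motives over a number field, with coefficients in $k$, is zero for odd $p$ and infinite for $p=2$. We also classify the commutative separable algebras.
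\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$ and an algebraically closed field $k$ of characteristic $p>0$, and let $\K(G)$ be the category of bounded complexes of $p$-permutation $kG$-modules up to homotopy. This is the compact part of the derived category of permutation modules. It is the setting for Rickard's splendid equivalences \cite{Ric96}, and it also describes cohomological Mackey functors and Artin motives \cite{BG23}. Two of its basic invariants have recently been computed: Balmer and Gallauer found its spectrum \cite{BG25}, and Miller found its Picard group \cite{Mil24}. The next invariant is the Brauer group, which parametrizes Azumaya algebras up to Morita equivalence. Derived Brauer groups have been developed for derived schemes by To\"en \cite{Toe12} and Antieau and Gepner \cite{AG14}, and for ring spectra by Baker, Richter and Szymik \cite{BRS12} and Gepner and Lawson \cite{GL21}. As far as we know, the Brauer group of $\K(G)$ has not been computed for any group of order divisible by $p$.

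In this paper we compute it for every finite group. For a $p$-group $P$, write $D(P)$ for the Dade group, $D^\Omega(P)$ for the subgroup generated by relative syzygies, and $\Dbar(P)=D(P)/D^\Omega(P)$.

\begin{theorem*}[Theorem \ref{thm:main}]
Let $S$ be a Sylow $p$-subgroup of $G$. There is an isomorphism
\[
\Br(\K(G))\cong H^2(G,k^\times)\times \Dbar(S)^G,
\]
where $\Dbar(S)^G$ is the subgroup of $G$-stable elements. The second factor is trivial if $p$ is odd, and is a finite elementary abelian $2$-group if $p=2$.
\end{theorem*}

An Azumaya algebra in $\K(G)$ is a complex with a homotopy coherent multiplication, and its Brauer quotients can have homology in many degrees. The main step is to remove all of this derived structure by a Morita equivalence. Call a matrix algebra $B$ with an action of $G$ a \emph{Dade $G$-algebra} if $B$ is a $p$-permutation module and $B(S)\neq 0$. For $p$-groups these algebras were introduced by Puig, who used them to present the Dade group in the manner of a Brauer group; see \cite{Pui90} and \cite[Sections 28--29]{The95}.

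\begin{theorem*}[Theorem \ref{thm:discrete}]
Every Azumaya algebra in $\K(G)$ is Morita equivalent to a Dade $G$-algebra.
\end{theorem*}

To prove this, we build a module whose local homology at each $p$-subgroup lies in a single degree. Over the unit algebra, such modules are Rickard's endosplit resolutions, and the degrees are the h-marks of \cite{Mil24}. Their topological counterparts are Yal\c{c}\i n's Moore $G$-spaces \cite{Yal17}. Like Krause's work on Picard groups of $G$-spectra \cite{Kra20}, our construction treats one conjugacy class of subgroups at a time.

It remains to decide which Dade algebras become trivial in $\K(G)$. For $p$-groups, the answer combines with Bouc's determination of the Dade group \cite{Bou06}, which rests on the work of Carlson and Th\'evenaz \cite{CT05}, to give a closed formula.

\begin{theorem*}[Corollary \ref{cor:pgroups}]
For a finite $p$-group $P$ we have $\Br(\K(P))\cong \Dbar(P)\cong(\Z/2)^{q(P)}$, where $q(P)$ counts the simple $\Q P$-modules with noncommutative endomorphism algebra.
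\end{theorem*}

Passing to absolute Galois groups, we obtain the Brauer group of Voevodsky's category $\DAM(F;k)$ of geometric Artin motives.

\begin{theorem*}[Theorem \ref{thm:artin}]
Let $F$ be a number field. Then $\Br(\DAM(F;k))$ is zero if $p$ is odd, and is an $\F_2$-vector space of countably infinite dimension if $p=2$.
\end{theorem*}

Finally, Theorem \ref{thm:separable} treats the opposite extreme, that of commutative separable algebras. These all come from finite $G$-sets. The analogous problem for stable module categories was taken up by Balmer and Carlson \cite{BC18} and by Naumann and Pol \cite{NP24}.

\textbf{Notation and conventions:} Throughout, $k$ is algebraically closed of characteristic $p$, $G$ is a finite group, and $S$ is a Sylow $p$-subgroup of $G$. We write $\perm(G)$ for the category of finitely generated $p$-permutation $kG$-modules. We regard $\K(G)$ as the symmetric monoidal stable $\infty$-category associated with the dg category of bounded complexes in $\perm(G)$. It is idempotent complete and its homotopy category is $K^b(\perm(G))$. Outside Theorem \ref{thm:separable}, an algebra in such a category means an $\mathbb{E}_1$-algebra, and modules over it are right modules. Complexes are graded homologically, so $k[1]$ lies in degree $1$. We write $[X,Y]$ for homotopy classes of maps, $X^*$ for the dual, and $\Hom$ and $\End$ for internal homs.

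\section{Azumaya algebras and their local homology}

\subsection{The Brauer construction}

For a $p$-subgroup $P\le G$ and $M\in\perm(G)$, the Brauer quotient $M(P)$ is the quotient of $M^P$ by the traces from proper subgroups of $P$. We regard it as a vector space. The functor $M\mapsto M(P)$ is additive and symmetric monoidal, and it sends $kX$ to $k[X^P]$ for a $G$-set $X$. Applied termwise, it gives an exact symmetric monoidal functor $\K(G)\to\K(1)=\Perf(k)$. For $H\le G$ and $C\in\K(H)$, the Mackey formula gives
\begin{equation}\label{eq:mackey}
(\Ind_H^G C)(P)\cong\bigoplus_{gH\in (G/H)^P} C(g^{-1}Pg).
\end{equation}

The following criterion is due to Bouc \cite{Bou98}. We include the short proof.

\begin{lemma}\label{lem:degreezero}
Let $C\in\K(G)$. If $H_i(C(P))=0$ for all $i\ne0$ and all $p$-subgroups $P$, then $C$ is homotopy equivalent to a $p$-permutation module in degree $0$.
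\end{lemma}

\begin{proof}
Let $f\colon M\to N$ be a map in $\perm(G)$ such that every $f(P)$ is surjective. The kernel of $N^P\to N(P)$ is spanned by traces from proper subgroups, so induction on $|P|$ shows that $M^P\to N^P$ is surjective for all $P\le S$. Since $\Res^G_SN$ is a permutation module, $f$ has a section over $S$, and hence over $G$.

If the lowest nonzero term of $C$ has negative degree, then the differential into it is therefore split surjective, and we can discard a contractible summand containing that term. Repeating this removes all terms of negative degree. The same argument for $C^*$ removes those of positive degree.
\end{proof}

For $M,N\in\perm(G)$ we have $[M,N[i]]=0$ when $i\neq0$. So $\perm(G)$ is a full symmetric monoidal subcategory of $\K(G)$. In particular, an algebra in $\K(G)$ which satisfies the hypothesis of Lemma \ref{lem:degreezero} is equivalent to an ordinary $k$-algebra with an action of $G$, namely its homology.

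\subsection{The Brauer group}

Let $\calC$ be a small, idempotent complete, stable symmetric monoidal $\infty$-category in which every object is dualizable. The following is the usual definition, as in \cite{BRS12,Toe12,AG14}.

\begin{definition}
An object of $\calC$ is \emph{full} if it generates $\calC$ as a thick tensor ideal. An algebra $A$ in $\calC$ is \emph{Azumaya} if it is full and the natural map $A\otimes A^{\op}\to\End(A)$ is an equivalence. Azumaya algebras $A$ and $B$ are \emph{Morita equivalent} if $A\otimes\End(X)\simeq B\otimes\End(Y)$ as algebras for some full objects $X$ and $Y$. The equivalence classes form the \emph{Brauer group} $\Br(\calC)$ under $\otimes$, and $-[A]=[A^{\op}]$.
\end{definition}

A tensor product $X\otimes Y$ is full if and only if both factors are. Exact symmetric monoidal functors preserve full objects and Azumaya algebras, so they induce homomorphisms of Brauer groups.

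For an algebra $A$, let $\Perf(A)$ be the thick subcategory of $A$-modules generated by the modules $X\otimes A$ with $X\in\calC$. It is idempotent complete, and we call its objects \emph{perfect}. We collect the standard facts that we need.

\begin{prop}\label{prop:morita}
Let $A$ be an Azumaya algebra in $\calC$ and let $M,N\in\Perf(A)$.
\begin{enumerate}
\item There is an internal hom $\Hom_A(M,N)\in\calC$, with $[X,\Hom_A(M,N)]=[X\otimes M,N]_A$. Its formation commutes with exact symmetric monoidal functors.
\item The natural algebra map $\End_A(M)\otimes A^{\op}\to\End(M)$ is an equivalence.
\item If $[A]=0$, there is a $\calC$-linear equivalence $\Perf(A)\simeq\calC$. Hence $A\simeq\End(X)$ for some $X\in\calC$, and there is $I\in\Perf(A)$ with $\End_A(I)\simeq\unit$ such that $\Hom_A(I,-)$ and $-\otimes I$ are inverse equivalences.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds for $M=X\otimes A$, where the internal hom is $X^*\otimes N$, and it passes to cones and summands. For (b), the action of $A$ gives a natural map $\Hom_A(M,N)\otimes A\to\Hom(M,N)$, which is exact and $\calC$-linear in each variable. It is an equivalence for $M=N=A$, and hence for all perfect $M$ and $N$. For (c), let $X$ be full. Then $X\otimes A$ generates $\Perf(A)$ over $\calC$ and has endomorphism algebra $\End(X)\otimes A$. Morita theory \cite[Section 4.8.5]{Lur} gives $\Perf(A)\simeq\Perf(\End(X)\otimes A)$, and the claim follows.
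\end{proof}

Antieau and Gepner prove that an Azumaya algebra over a connective $\mathbb{E}_\infty$-ring $R$ becomes trivial over a faithfully flat \'etale extension. This extends a theorem of To\"en \cite{Toe12}. When $\pi_0R$ is an algebraically closed field, such an extension is a finite product of copies of $R$. This gives the following statement.

\begin{theorem}[{\cite[Theorem 5.11]{AG14}}]\label{thm:AG}
If $R$ is a connective $\mathbb{E}_\infty$-ring with $\pi_0R=k$, then $\Br(\Perf(R))=0$.
\end{theorem}

\subsection{Local homology of modules}

Let $A$ be an Azumaya algebra in $\K(G)$. For each $p$-subgroup $P$, the algebra $A(P)$ is Azumaya over $k$, so its class is zero. Fix an $A(P)$-module $I_P$ as in Proposition \ref{prop:morita}(c).

\begin{definition}
Let $P\le H\le G$ and $M\in\Perf(\Res^G_HA)$. Put
\[
v_P(M)=\Hom_{A(P)}(I_P,M(P))\in\Perf(k).
\]
We say that $M$ is \emph{pure at $P$} if $v_P(M)$ has nonzero homology in exactly one degree. We say that $M$ is \emph{pure} if it is pure at every $p$-subgroup of $H$.
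\end{definition}

The functor $v_P$ is exact. By Proposition \ref{prop:morita}, for $X\in\K(H)$ we have
\begin{equation}\label{eq:local}
\begin{gathered}
M(P)\simeq v_P(M)\otimes I_P,\qquad v_P(X\otimes M)\simeq X(P)\otimes v_P(M),\\
\Hom_A(M,N)(P)\simeq\Hom(v_P(M),v_P(N)).
\end{gathered}
\end{equation}
Thus $M$ is pure at $P$ exactly when the homology of $\End_A(M)(P)$ is nonzero and lies in degree $0$. This condition does not depend on $I_P$, and it is invariant under conjugation of $P$ in $H$.

For the unit algebra we take $I_P=k$, so that $v_P(C)=C(P)$. If $C\in\K(G)$ is pure, the degree $h_C(P)$ in which $C(P)$ has homology is the \emph{h-mark} of $C$ at $P$, in the terminology of \cite{Mil24}. The function $h_C$ is constant on $G$-conjugacy classes. We write $H(C)$ for the unique nonzero homology module of $C$.

\section{Dade algebras and endosplit resolutions}

In this section we decide which Dade $G$-algebras are trivial in $\Br(\K(G))$. General references for the Dade group are \cite{Dad78} and \cite[Chapter 12]{Bou10}.

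\begin{definition}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item A $kP$-module $V$ is a \emph{capped endopermutation module} if $\End(V)$ is a permutation module and $\End(V)(P)\ne0$. Two such modules $V$ and $W$ are equivalent if $V\otimes W^*$ is a permutation module. The classes form the \emph{Dade group} $D(P)$ under $\otimes$.

\item Let $CF(P)$ be the group of integer-valued functions on conjugacy classes of subgroups of $P$. It has a basis of functions $\omega_Q$, indexed by these classes, where $\omega_Q(H)$ is $1$ if $(P/Q)^H\neq\emptyset$ and $0$ otherwise. The \emph{Bouc homomorphism} $\Psi\colon CF(P)\to D(P)$ sends $\omega_P$ to $0$, and sends $\omega_Q$ for $Q<P$ to the class of $\ker(k[P/Q]\to k)$. Its image is $D^\Omega(P)$ and its cokernel is $\Dbar(P)$.

\item A function $f\in CF(P)$ is a \emph{Borel--Smith function} if the following hold for all $H\trianglelefteq L\le P$.
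\begin{itemize}
\item If $L/H\cong C_p\times C_p$, then $f(H)+pf(L)=\sum_{H<K<L}f(K)$.
\item If $p$ is odd and $L/H\cong C_p$, then $f(H)\equiv f(L)\pmod 2$.
\item If $L/H$ is $C_4$ or $Q_8$, and $K/H$ is its subgroup of order $2$, then $f(H)\equiv f(K)$ modulo $2$ or $4$ respectively.
\end{itemize}
\end{enumerate}
\end{definition}

By a \emph{Mackey functor on $p$-groups} we mean a system of abelian groups $M(P)$ with restriction, induction and isomorphism maps satisfying the usual relations. Equivalently, it carries an action of the bisets which are free on both sides. The Dade group is an example, with tensor induction \cite{BT00}. So is $CF$, with
\begin{equation}\label{eq:ind}
(\Ind_Q^Pf)(H)=\sum_{g\in H\backslash P/Q}f(g^{-1}Hg\cap Q).
\end{equation}

\begin{theorem}\label{thm:bouc}
Let $P$ be a finite $p$-group.
\begin{enumerate}
\item {\rm(\cite{Bou04}, \cite[Theorem 1.2]{BY07})} The map $\Psi$ is a morphism of Mackey functors on $p$-groups. Its kernel is the group of Borel--Smith functions.
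\item {\rm(\cite[Theorem 7.7 and Sections 9--10]{Bou06})} We have $\Dbar(P)\cong(\Z/2)^{q(P)}$, where $q(P)$ is the number of subgroups $Q$ in a genetic basis of $P$ such that $N_P(Q)/Q$ is generalized quaternion of order at least $8$. In particular, $\Dbar(P)=0$ for odd $p$.
\end{enumerate}
\end{theorem}

A genetic basis indexes the simple $\Q P$-modules, and the quaternion type corresponds to a noncommutative endomorphism algebra. So this is the number $q(P)$ of the introduction.

We need the following link between h-marks and the Dade group. It is proved in \cite[Theorem 2.12 and Proposition 4.1]{Mil24} for complexes whose Brauer quotient at $P$ has one-dimensional homology, and the same argument works in general.

\begin{prop}\label{prop:hmarks}
Let $P$ be a finite $p$-group. Every element of $CF(P)$ is the h-mark function of a pure complex. For each pure complex $C\in\K(P)$, the module $H(C)$ is a capped endopermutation module of class $\Psi(h_C)$.
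\end{prop}

\begin{proof}
For $Q<P$, the augmentation complex $k[P/Q]\to k$ in degrees $1$ and $0$ is pure with h-mark function $\omega_Q$, because a nonempty fixed set in $P/Q$ has at least $p$ elements. The complex $k[1]$ has h-mark function $\omega_P$. Taking tensor products and duals, we get for each $f$ a pure complex $C_f$ with h-marks $f$ and $[H(C_f)]=\Psi(f)$.

Now let $C$ be pure and put $f=h_C$. By Lemma \ref{lem:degreezero}, both $C\otimes C^*$ and $C\otimes C_f^*$ are equivalent to permutation modules, with nonzero Brauer quotient at $P$. These modules are $\End(H(C))$ and $H(C)\otimes H(C_f)^*$.
\end{proof}

For a Mackey functor $M$ on $p$-groups, an element $x\in M(S)$ is \emph{$G$-stable} if $\Res^S_Px=\varphi^*x$ for every $P\le S$ and every map $\varphi\colon P\to S$ given by conjugation in $G$. We write $M(S)^G$ for the group of such elements. For example, $CF(S)^G$ consists of the functions which are constant on $G$-conjugacy classes.

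\begin{definition}
A \emph{Dade $G$-algebra} is a matrix algebra $B$ over $k$, with an action of $G$ by algebra automorphisms, such that $B\in\perm(G)$ and $B(S)\neq0$.
\end{definition}

Such an algebra is Azumaya in $\K(G)$. Indeed, $B\otimes B^{\op}\to\End(B)$ is bijective. Also $\Res^G_SB$ has a trivial summand, so $k$ is a summand of $k[G/S]\otimes B$, and $B$ is full.

By the Skolem--Noether theorem, $B=\End(V)$ for a projective representation $V$ of $G$. Let $\alpha(B)\in H^2(G,k^\times)$ be its class. As $k^\times$ is uniquely $p$-divisible, the projective action of any $p$-subgroup on $V$ lifts uniquely to a linear action. So $\Res^G_SV$ is a well-defined capped endopermutation module, and by uniqueness its class $\delta(B)$ lies in $D(S)^G$. Both invariants take tensor products to sums, and change sign on opposite algebras.

\begin{prop}\label{prop:dade}
Every element of $H^2(G,k^\times)\times D(S)^G$ has the form $(\alpha(B),\delta(B))$ for a Dade $G$-algebra $B$. Moreover, $[B]=0$ in $\Br(\K(G))$ if and only if $\alpha(B)=0$ and $\delta(B)\in\Psi(CF(S)^G)$.
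\end{prop}

\begin{proof}
Represent a class $\alpha$ by a cocycle which is trivial on $S\times S$, and put $V=k_\alpha G\otimes_{kS}k$. This is a sum of lines permuted by $S$. Since $p$-groups have no nontrivial linear characters over $k$, we get $\Res^G_SV\cong\Res^G_Sk[G/S]$. So $\End(V)$ is a Dade $G$-algebra with invariants $(\alpha,0)$.

Next let $[T]\in D(S)^G$. Following Urfer \cite{Urf07}, put $V=\Ind_S^GT$. Then
\[
V\otimes V^*\cong\bigoplus_{g\in S\backslash G/S}\Ind_{S\cap{}^gS}^G(T\otimes{}^gT^*),
\]
and each $T\otimes{}^gT^*$ is a permutation module for $S\cap{}^gS$, by stability. As $T$ is a summand of $\Res^G_SV$, the algebra $\End(V)$ is a Dade $G$-algebra with invariants $(0,[T])$. Tensor products now give the first assertion.

Suppose that $[B]=0$. By Proposition \ref{prop:morita}(c), $B\simeq\End(C)$ for some $C\in\K(G)$. Each $\End(C(P))\simeq B(P)$ is nonzero and lies in degree $0$, so $C$ is pure. Taking homology gives an isomorphism of $G$-algebras $B\cong\End(H(C))$. Therefore $\alpha(B)=0$, and $\delta(B)=\Psi(h_C|_S)$ by Proposition \ref{prop:hmarks}. The function $h_C|_S$ is $G$-stable.

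Conversely, suppose that $B=\End(V)$ for a $kG$-module $V$, and that $\delta(B)=\Psi(f)$ with $f\in CF(S)^G$. Choose a pure complex $C_f\in\K(S)$ with h-marks $f$ and, as in \cite[Section 6]{Mil24}, put $C=\Ind_S^GC_f$. By \eqref{eq:mackey} and the stability of $f$, the complex $C$ is pure with $h_C|_S=f$. Let $W=H(C)$. Lemma \ref{lem:degreezero} shows that $\End(C)\simeq\End(W)$ is a Dade $G$-algebra. In particular $C$ is full, and $[\End(W)]=0$. By Proposition \ref{prop:hmarks}, $V$ and $W$ have the same class in $D(S)$, so $V\otimes W^*\in\perm(G)$. The isomorphism
\[
B\otimes\End(W)^{\op}\cong\End(V\otimes W^*)
\]
shows that $V\otimes W^*$ is full and that $[B]=0$.
\end{proof}

\section{Reduction to Dade algebras and the case of $p$-groups}

We now show that every Azumaya algebra has a pure module. The first step attaches induced cells, assuming that suitable cells exist. The second step produces the cells.

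\begin{definition}
Let $A$ be an Azumaya algebra in $\K(G)$ and let $Q$ be a $p$-subgroup. A \emph{$Q$-cell} for $A$ is a module $N\in\Perf(\Res^G_QA)$ with $v_Q(N)\simeq k$.
\end{definition}

Induction is left adjoint to restriction and satisfies the projection formula. So it defines a left adjoint $\Ind_Q^G\colon\Perf(\Res^G_QA)\to\Perf(A)$ to restriction of modules, given by the usual induction on underlying complexes.

\begin{lemma}\label{lem:attach}
Let $A$ be an Azumaya algebra in $\K(G)$. Let $\calF$ be a set of $p$-subgroups, closed under conjugation and under taking subgroups, such that $A$ has a $Q$-cell for each $Q\in\calF$. For every $M\in\Perf(A)$ there is a map $M\to M'$ in $\Perf(A)$ such that $M'$ is pure at every $Q\in\calF$, and the cone is a finite extension of modules induced from members of $\calF$.
\end{lemma}

\begin{proof}
By \eqref{eq:mackey}, a module induced from $Q$ has zero Brauer quotient at every subgroup which is not subconjugate to $Q$. We may therefore treat the conjugacy classes in $\calF$ in order of decreasing cardinality. It suffices to make $M$ pure at one given $Q\in\calF$, using only modules induced from $Q$.

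Let $N$ be a $Q$-cell. If $v_Q(M)=0$, first replace $M$ by $M\oplus\Ind_Q^GN$. We may then let $a\le b$ be the lowest and highest degrees in which $v_Q(M)$ has homology. Suppose that $a<b$. We will increase $a$ without changing $b$.

Put $X=\Hom_A(N,\Res^G_QM)\in\K(Q)$, so that $X(Q)\simeq v_Q(M)$ by \eqref{eq:local}. Let $U\subseteq X$ be the subcomplex formed by the terms of degree at most $a$. Since the Brauer construction is applied termwise, $U(Q)$ has homology only in degree $a$. This homology is the space of $a$-cycles of $X(Q)$, which maps onto $H_a(X(Q))$. Put $L=U\otimes N$. Evaluation gives a map of modules $L\to\Res^G_QM$, and $v_Q$ sends it to the inclusion $U(Q)\to X(Q)$. Let
\[
f\colon\Ind_Q^GL\longrightarrow M
\]
be its adjoint. The original map factors through $\Res^G_Qf$, so $v_Q(f)$ is surjective on $H_a$.

By \eqref{eq:mackey}, the complex $(\Ind_Q^GL)(Q)$ is a sum of $r=[N_G(Q):Q]$ copies of $L(Q)$. Hence $v_Q(\Ind_Q^GL)\otimes I_Q$ and $U(Q)^{\oplus r}\otimes I_Q$ have the same Poincar\'e polynomial. Cancelling the nonzero Poincar\'e polynomial of $I_Q$, we see that $v_Q(\Ind_Q^GL)$ has homology only in degree $a$. By the long exact sequence, $v_Q$ of the cone of $f$ has homology in degrees $a+1,\dots,b$, and its homology in degree $b$ is nonzero. After finitely many such steps the module is pure at $Q$.
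\end{proof}

To construct cells, let $P$ be a nontrivial $p$-group. Let $\calI\subseteq\K(P)$ be the thick subcategory generated by the modules $k[P/Q]$ with $Q<P$. It is a tensor ideal. Let $\overline{\K}$ be the idempotent completion of the Verdier quotient $\K(P)/\calI$. The functor $\Phi\colon\K(P)\to\overline{\K}$ is symmetric monoidal \cite[Section I.3]{NS18}, and the Brauer construction at $P$ factors through it.

Let $T$ be the augmentation complex $\bigoplus_{Q<P}k[P/Q]\to k$ in degrees $1$ and $0$, and let $t\colon k\to T$ be the inclusion. Its cone lies in $\calI$, so $\Phi(t)$ is an equivalence. Part (a) below is a standard description of the quotient; compare \cite[Section 2]{Bal10}.

\begin{lemma}\label{lem:quotient}
With this notation, the following hold.
\begin{enumerate}
\item For $Y,Z\in\K(P)$ we have $[\Phi Y,\Phi Z]=\colim_m\,[Y,T^{\otimes m}\otimes Z]$, with transition maps induced by $t$.
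\item We have $\overline{\K}\simeq\Perf(R)$ for a connective $\mathbb{E}_\infty$-ring $R$ with $\pi_0R=k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The restriction of $t$ to a proper subgroup $Q$ is null-homotopic, so $t\otimes k[P/Q]=0$. The objects $W$ with $t^{\otimes m}\otimes W=0$ for some $m$ form a thick subcategory, which therefore contains $\calI$. Thus any map from an object of $\calI$ to $Z$ is killed by $t^{\otimes m}\otimes Z$ for large $m$. If $s\colon Z\to Z'$ has fibre in $\calI$, it follows that $t^{\otimes m}\otimes Z$ factors through $s$ for large $m$. So every fraction representing a map $\Phi Y\to\Phi Z$ comes from the colimit. A map which is killed by $\Phi$ factors through an object of $\calI$, so it vanishes in the colimit.

(b) Every indecomposable object of $\perm(P)$ has the form $k[P/Q]$. So the unit generates $\overline{\K}$ as a thick subcategory, and $\overline{\K}\simeq\Perf(R)$ for the endomorphism ring $R$ of the unit \cite[Proposition 7.1.2.7]{Lur}. By (a),
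\[
\pi_iR=\colim_m H_i\big((T^{\otimes m})^P\big).
\]
The complex $T^{\otimes m}$ lies in nonnegative degrees, so $\pi_iR=0$ for $i<0$. Its degree $0$ term is $k$. The fixed points in degree $1$ are spanned by orbit sums of augmentation $[P:Q]=0$. Hence $\pi_0R=k$.
\end{proof}

\begin{prop}\label{prop:cells}
Let $P$ be a finite $p$-group. Every Azumaya algebra $A$ in $\K(P)$ has a $P$-cell.
\end{prop}

\begin{proof}
We use induction on $|P|$. For the trivial group, $I_1$ is a cell. So assume that $P\neq1$ and that $A$ has $Q$-cells for all $Q<P$. By Lemma \ref{lem:quotient}(b) and Theorem \ref{thm:AG}, the class of $\Phi A$ is zero. Choose $I\in\Perf(\Phi A)$ with $\End_{\Phi A}(I)\simeq\unit$. It suffices to find $N\in\Perf(A)$ with $\Phi N\simeq I$. For then $\End(v_P(N))\simeq\End_A(N)(P)\simeq k$, and a shift of $N$ is a $P$-cell.

We first lift $I\oplus I[1]$, by the argument of Thomason and Neeman \cite{Nee92}. Proposition \ref{prop:morita}(a) and Lemma \ref{lem:quotient}(a) give
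\begin{equation}\label{eq:modulehoms}
[\Phi M,\Phi M']_{\Phi A}=\colim_m\,[k,T^{\otimes m}\otimes\Hom_A(M,M')]=\colim_m\,[M,T^{\otimes m}\otimes M']_A
\end{equation}
for $M,M'\in\Perf(A)$. So every map between modules in the image of $\Phi$ is equivalent to a map in the image of $\Phi$. The essential image is therefore closed under shifts and cones. It contains $\Phi A$, so $I\oplus I'$ lies in it for some $I'$. The cone of the idempotent $0\oplus\mathrm{id}_{I'}$ is $I\oplus I[1]$. Hence there is $M\in\Perf(A)$ with $\Phi M\simeq I\oplus I[1]$.

Apply Lemma \ref{lem:attach} to the family of proper subgroups. This does not change $\Phi M$, so we may assume that $M$ is pure at every $Q<P$. Put $E=\End_A(M)$. By Lemma \ref{lem:degreezero}, the complex $\Res^P_QE$ is equivalent to a module in degree $0$ for each $Q<P$. Consequently
\[
[k,\,k[P/Q][i]\otimes E]=[k,\,\Res^P_QE[i]]=0\qquad\text{for }Q<P\text{ and }i\ge1.
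\]
The complex $T^{\otimes m}/k$ lies in degrees at least $1$, and its terms are sums of modules $k[P/Q]$ with $Q<P$. So $[k,(T^{\otimes m}/k)\otimes E]=0$, and $[k,E]\to[k,T^{\otimes m}\otimes E]$ is surjective for every $m$. By \eqref{eq:modulehoms}, the algebra homomorphism
\[
[M,M]_A\longrightarrow[\Phi M,\Phi M]_{\Phi A}
\]
is surjective. Its source $[k,E]$ is finite-dimensional, so the projection of $\Phi M$ onto $I$ lifts to an idempotent of $[M,M]_A$. The image $N$ of this idempotent satisfies $\Phi N\simeq I$.
\end{proof}

\begin{theorem}\label{thm:discrete}
Let $G$ be a finite group. Every Azumaya algebra in $\K(G)$ is Morita equivalent to a Dade $G$-algebra.
\end{theorem}

\begin{proof}
Let $A$ be Azumaya. It has a $Q$-cell for every $p$-subgroup $Q$, by Proposition \ref{prop:cells} applied to $\Res^G_QA$. Lemma \ref{lem:attach} therefore gives a pure module $M\in\Perf(A)$. Put $B=\End_A(M)$. For each $p$-subgroup $P$, the algebra $B(P)\simeq\End(v_P(M))$ is a nonzero matrix algebra in degree $0$. By Lemma \ref{lem:degreezero}, $B$ is equivalent to an ordinary $G$-algebra in $\perm(G)$. The cases $P=1$ and $P=S$ show that it is a Dade $G$-algebra.

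Proposition \ref{prop:morita}(b) gives $B\otimes A^{\op}\simeq\End(M)$. The left side is full, so $M$ is full. Hence $[B]=[A]$.
\end{proof}

\begin{corollary}\label{cor:first}
The invariants $\alpha$ and $\delta$ induce an isomorphism
\[
\Br(\K(G))\cong H^2(G,k^\times)\times D(S)^G/\Psi(CF(S)^G).
\]
\end{corollary}

\begin{proof}
The monoid of Dade $G$-algebras maps onto the left side by Theorem \ref{thm:discrete}, and onto the right side by Proposition \ref{prop:dade}. Under either map, $B$ and $B'$ have the same image exactly when $B\otimes B'^{\op}$ maps to zero. By Proposition \ref{prop:dade}, this is the same condition for the two maps.
\end{proof}

\begin{corollary}\label{cor:pgroups}
For a finite $p$-group $P$ we have $\Br(\K(P))\cong\Dbar(P)\cong(\Z/2)^{q(P)}$.
\end{corollary}

\begin{proof}
Here $H^2(P,k^\times)=0$ and all elements are stable. Apply Corollary \ref{cor:first} and Theorem \ref{thm:bouc}(b).
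\end{proof}

\begin{remark}
By \cite[Theorem 4.6]{Mil24}, h-marks identify $\Pic(\K(P))$ with the kernel of $\Psi$. So the Picard and Brauer groups are the two ends of an exact sequence
\[
0\longrightarrow\Pic(\K(P))\longrightarrow CF(P)\xrightarrow{\ \Psi\ }D(P)\longrightarrow\Br(\K(P))\longrightarrow0.
\]
The smallest nontrivial Brauer class is that of $\End(V)$, where $V$ is a $3$-dimensional endotrivial $kQ_8$-module.
\end{remark}

\section{Arbitrary finite groups}

We now simplify the second factor in Corollary \ref{cor:first}. The point is that a stable element of $D^\Omega(S)$ comes from a stable function. We prove this separately at $p$ and away from $p$. The argument at $p$ is a standard transfer argument; Reeh and Yal\c{c}\i n \cite{RY18} use a version of it for Borel--Smith functions on fusion systems.

\begin{lemma}\label{lem:transfer}
There is an integer $m$ prime to $p$ such that, for every surjective morphism $\pi\colon M\to M'$ of Mackey functors on $p$-groups, we have $m\,M'(S)^G\subseteq\pi(M(S)^G)$.
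\end{lemma}

\begin{proof}
Let $\tau$ be the operator given by the $(S,S)$-biset $G$, that is,
\[
\tau=\sum_{g\in S\backslash G/S}\Ind^S_{S\cap{}^gS}\circ\, c_g\circ\Res^S_{S^g\cap S}.
\]
If $\varphi\colon P\to S$ is conjugation by an element of $G$, then left multiplication by that element identifies the two $(P,S)$-biset structures on $G$ given by the inclusion and by $\varphi$. So $\tau$ takes values in the stable elements.

The Burnside ring of $S$ acts on $M'(S)$, with $S/Q$ acting as $\Ind_Q^S\Res^S_Q$. For stable $x$ the formula above gives $\tau x=ux$, where $u$ is the class of the $S$-set $G/S$. By induction, $\tau^jx=u^jx$ for all $j$. The marks $m_P=|(G/S)^P|$ of $u$ are congruent to $[G:S]$ modulo $p$, and $\prod_{P\le S}(u-m_P)=0$ because marks detect elements of the Burnside ring. Put $m=\prod_{P\le S}m_P$. Expanding the product gives an integer polynomial $\rho$ with $mx=\tau\rho(\tau)x$ for all stable $x$. If $x=\pi(y)$, then $mx=\pi(\tau\rho(\tau)y)$, and $\tau\rho(\tau)y$ is stable.
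\end{proof}

Lassueur \cite[Section 12]{Las13} obtained results of the following kind for several classes of groups.

\begin{prop}\label{prop:stable}
We have $\Psi(CF(S)^G)=D^\Omega(S)^G$.
\end{prop}

\begin{proof}
We begin with two facts about Borel--Smith functions on a $p$-group.

First, a Borel--Smith function which vanishes on cyclic subgroups is zero. Indeed, a noncyclic subgroup $L$ has a quotient $C_p\times C_p$, so the first Borel--Smith condition expresses $p$ times the value at $L$ in terms of values at smaller subgroups.

Second, let $w$ be an even-valued function on the conjugacy classes of cyclic subgroups of $S$. Then $p^nw$ extends to a Borel--Smith function for some $n$. To see this, let $C\le S$ be cyclic, and let $e_C\in CF(C)$ take the value $2$ at $C$ and $0$ elsewhere. It is a Borel--Smith function, and hence so is $\Ind_C^Se_C$, by Theorem \ref{thm:bouc}(a). By \eqref{eq:ind}, the induced function vanishes at $H$ unless $C$ is subconjugate to $H$, and its value at $C$ is $2[N_S(C):C]$. On cyclic subgroups, the functions $\frac12\Ind_C^Se_C$ thus form a triangular integer matrix with powers of $p$ on the diagonal. This proves the claim.

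Naturality of $\Psi$ gives $\Psi(CF(S)^G)\subseteq D^\Omega(S)^G$. For the converse, let $x=\Psi(f)$ be stable. By Lemma \ref{lem:transfer}, a multiple of $x$ prime to $p$ lies in $\Psi(CF(S)^G)$. So it suffices to show that some $p^nx$ does too.

For each map $\varphi\colon P\to S$ given by conjugation in $G$, the function $\Res^S_Pf-\varphi^*f$ is killed by $\Psi$. It is therefore a Borel--Smith function, and it vanishes at the trivial subgroup. If $p$ is odd, Borel--Smith functions have constant parity, so $f$ is constant modulo $2$ on $G$-conjugacy classes. If $p=2$, we arrange the same by replacing $f$ and $x$ with $2f$ and $2x$.

Choose an integer-valued function $f_0$ on the cyclic subgroups of $S$ which is constant on $G$-conjugacy classes and congruent to $f$ modulo $2$. By the second fact, there are $n$ and a Borel--Smith function $b$ which equals $p^n(f-f_0)$ on cyclic subgroups. Put $f'=p^nf-b$, so that $\Psi(f')=p^nx$. Each $\Res^S_Pf'-\varphi^*f'$ is a Borel--Smith function. It vanishes on cyclic subgroups, where $f'=p^nf_0$, so it is zero by the first fact. Thus $f'\in CF(S)^G$.
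\end{proof}

\begin{theorem}\label{thm:main}
For every finite group $G$, the invariants $\alpha$ and $\delta$ induce an isomorphism
\[
\Br(\K(G))\cong H^2(G,k^\times)\times\Dbar(S)^G.
\]
If $p$ is odd, then $\Br(\K(G))\cong H^2(G,k^\times)$. If $p=2$, then $\Dbar(S)^G$ is an elementary abelian $2$-group of rank at most $q(S)$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:bouc}(b), the group $\Dbar(S)$ is zero for odd $p$ and is $(\Z/2)^{q(S)}$ for $p=2$. In either case, integers prime to $p$ act invertibly on $\Dbar(S)^G$. So $D(S)^G\to\Dbar(S)^G$ is surjective by Lemma \ref{lem:transfer}. Its kernel is $D^\Omega(S)^G$, which equals $\Psi(CF(S)^G)$ by Proposition \ref{prop:stable}. Now apply Corollary \ref{cor:first}.
\end{proof}

\begin{remark}
Suppose that $S$ is generalized quaternion, as for $G=SL_2(q)$ with $q$ odd and $p=2$. For $P\le S$, the group $\Dbar(P)$ is zero if $P$ is cyclic and is $\Z/2$ otherwise. Any two isomorphic noncyclic subgroups are exchanged by an automorphism of $S$, and this automorphism fixes the generator of $\Dbar(S)$. The generator is therefore stable, and $\Br(\K(G))\cong H^2(G,k^\times)\times\Z/2$.
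\end{remark}

\section{Artin motives and commutative separable algebras}

\subsection{The Brauer group of Artin motives}

Inflation is fully faithful on complexes of $p$-permutation modules. For a profinite group $\Gamma$, let $\K(\Gamma)$ be the union of the categories $\K(\Gamma/N)$ over the open normal subgroups $N$. If $\Gamma_F$ is the absolute Galois group of a field $F$, then $\K(\Gamma_F)$ is the category $\DAM(F;k)$ of geometric Artin motives with coefficients in $k$; see \cite[Section 3.4]{Voe00} and \cite{BG23}.

\begin{theorem}\label{thm:artin}
Let $F$ be a field, and let $\Gamma_F$ act trivially on $k^\times$. There is a surjective homomorphism
\[
\Br(\DAM(F;k))\longrightarrow H^2(\Gamma_F,k^\times).
\]
It is an isomorphism if $p$ is odd, and its kernel is killed by $2$ if $p=2$. If $F$ is a number field, then $\Br(\DAM(F;k))$ is zero for odd $p$, and is an $\F_2$-vector space of countably infinite dimension for $p=2$.
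\end{theorem}

\begin{proof}
An algebra in $\K(\Gamma_F)$, or an equivalence of algebras, lies in one of the full symmetric monoidal subcategories $\K(\Gamma_F/N)$. Fullness of an object is witnessed by finitely many objects, so it also holds at a finite stage. Hence
\[
\Br(\K(\Gamma_F))=\colim_N\Br(\K(\Gamma_F/N)).
\]
Inflation preserves Dade algebras and commutes with $\alpha$. The first two assertions now follow from Theorem \ref{thm:main}.

Let $F$ be a number field. Tate proved that $H^2(\Gamma_F,\Q/\Z)=0$; see \cite[Section 6]{Ser77}. The group $k^\times$ is the sum of a summand of $\Q/\Z$ and a rational vector space, so $H^2(\Gamma_F,k^\times)=0$. This settles the case of odd $p$. For $p=2$ it shows that the Brauer group is an $\F_2$-vector space. It is countable, because $\Gamma_F$ has countably many open subgroups and the group at each stage is finite.

To see that it is infinite, fix $n$ and put $P=Q_8^{\,n}$. By Shafarevich's theorem \cite[Theorem 9.6.1]{NSW08}, $P$ is a quotient of $\Gamma_F$. Inflate the nonzero element of $\Br(\K(Q_8))$ along the $n$ projections. The resulting classes in $\Br(\K(P))$ are independent, as restriction to the factors shows. Now let $G\to P$ be a surjection of finite groups. A Sylow $2$-subgroup $S$ of $G$ maps onto $P$, say with kernel $Z$. The Brauer construction at $Z$, with its residual action of $S/Z$, is a symmetric monoidal functor $\K(S)\to\K(P)$. Its composite with $\Res^G_S$ is left inverse to inflation from $P$ to $G$. So $\Br(\K(P))$ injects into the colimit, which therefore has dimension at least $n$.
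\end{proof}

\subsection{Commutative separable algebras}

Here we work in the homotopy category. A ring object $A$ is \emph{separable} if its multiplication $A\otimes A\to A$ has a section which is a map of bimodules. An example is the algebra $k^X$ of functions on a finite set $X$ with a continuous group action.

\begin{theorem}\label{thm:separable}
Let $\Gamma$ be a profinite group. Every commutative separable ring object in the homotopy category of $\K(\Gamma)$ is isomorphic to $k^X$ for a finite $\Gamma$-set $X$, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Such a ring $A$ lies in $\K(G)$ for a finite quotient $G$ of $\Gamma$. For a $p$-subgroup $P\le G$, the homology $\Lambda=H_*(A(P))$ is a finite-dimensional graded-commutative algebra. It is separable, and hence semisimple. A homogeneous element $x$ of nonzero degree is nilpotent and satisfies $x\Lambda=\Lambda x$. It generates a nilpotent ideal, so $x=0$. Thus $\Lambda$ lies in degree $0$ for every $P$. By Lemma \ref{lem:degreezero}, $A$ is an ordinary commutative separable $k$-algebra with an action of $G$. It is then $k^X$, where $X$ is its set of primitive idempotents.
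\end{proof}

\end{document}
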